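# Rigorous bounds and a percolation criterion for the tricritical point in a diluted Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tricritical point of the square-lattice Potts model with annealed vacancies has been located numerically as the onset of simultaneous percolation of order and disorder. We treat the problem rigorously, for real $q\ge1$ and vacancy fugacity $r$. With a modified disorder cluster, simultaneous percolation is proved to be equivalent to a nonzero latent heat. A nonperturbative contour estimate shows that the transition is of first order whenever its bond probability exceeds $0.8607$, in particular for $q+r\ge53$. There is no latent heat for $q=2$, $r\le3$, or for $q+r\le2$. A tricritical point therefore exists at nonzero dilution for every $1\le q\le2$. For $q=1,2,3$ the upper bound on its bond probability is within $7\%$ of the best known values.

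## I. INTRODUCTION

The Fortuin-Kasteleyn (FK) representation [1] turns thermal transitions into percolation problems, and the invaded cluster algorithm [2] uses it to find a transition from a geometrical stopping rule. Balog and Uzelac [3] extended this idea to the Potts model with annealed vacancies. They proposed that tricriticality sets in when an FK cluster and a cluster of vacancies and single spins begin to percolate together. Their simulations for $q=1,2,3$ agree with the most accurate numerical results [4]. Both the criterion and, for $q>1$, the location rest on heuristic arguments or on extrapolation.

Much less has been proved. The same Hamiltonian is known as the Potts model with invisible states [5,6]. Van Enter, Iacobelli and Taati [7] showed by Pirogov-Sinai theory that its transition is of first order for sufficiently large $q+r$. The continuity theorems for the random-cluster model [8,9] concern the undiluted case. To our knowledge, a first-order transition has not been excluded at any nonzero dilution when $q>1$.

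The closest rigorous work is that of Gunaratnam, Krachun and Panagiotis [10] on the Blume-Capel model, which lacks the biquadratic coupling present here for $q=2$. They proved that a tricritical point exists and characterized continuity by a percolation property. Their first-order region also comes from Pirogov-Sinai theory. They remark that, without integrability, the known proofs of discontinuity are perturbative.

In the present work we prove a version of the criterion of Ref. [3] for every $q\ge1$ and obtain explicit bounds on the tricritical point. The main new ingredient is a contour estimate derived from supermodularity. It has the same constant as the Peierls estimate for the Ising model, yet needs no symmetry between the phases, no reflection positivity and no expansion.

Section II defines the model. Section III develops the tools, Sec. IV contains the theorems and their comparison with numerical values, and Sec. V concludes.

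## II. MODEL

Up to a constant, the Hamiltonian of Ref. [3] is
$$H=-J\sum_{\langle i,j\rangle}\delta_{s_i,s_j}t_it_j+G\sum_i(t_i-1),\tag{1}$$
where $t_i=0$ marks a vacancy and $t_i=1$ a Potts spin $s_i$. We put
$$K=\beta J,\quad v=e^K-1,\quad p=1-e^{-K},\quad r=e^{\beta G},\quad Q=q+r.$$
The parameter $z$ of Ref. [3] is $q/Q$. The graph expansion [3,7] gives a set $\omega$ of bonds the weight
$$v^{|\omega|}\prod_Cw(C),\qquad w(C)=\begin{cases}Q,&|C|=1,\\ q,&|C|>1,\end{cases}\tag{2}$$
where $C$ runs over the FK clusters. We allow all real $q\ge1$ and $r\ge0$.

Let $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$, and let $\partial\Lambda$ be the outermost layer of a box $\Lambda$. For a finite set $V$, let $E(V)$ be the set of edges with both ends in $V$. The free measure $\phi^0_V$ is given by Eq. (2) on $E(V)$. The wired measure $\phi^1_V$ lives on the edges touching $V$ and gives weight $1$ to clusters that leave $V$.

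Given all other edges, an edge carries a bond with probability
$$\frac{v}{v+q^a(Q/q)^k}.\tag{3}$$
Here $a=0$ if its ends are otherwise connected, $a=1$ if not, and $k$ counts the ends that are otherwise isolated. This probability increases with the other bonds and with $K$, and decreases with $r$. Hence the FKG and Holley inequalities hold, and the standard theory of Ref. [11], Chaps. 2–5, gives the following facts (see also Ref. [7]).

1. The infinite-volume limits $\phi^0,\phi^1$ exist, with $\phi^0_V\le\phi^0\le\phi^1\le\phi^1_V$ stochastically. They are translation invariant, ergodic and positively associated. Each has at most one infinite cluster and at most one infinite dual cluster [12].
2. One has $\phi^0=\phi^1$ if and only if their bond densities agree, or equivalently the free energy is differentiable in $K$. In that case the measures on large tori converge to the common limit.
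3. Let $\theta^0,\theta^1$ be the probabilities that the origin lies in an infinite FK cluster. If $\theta^1=0$, then $\phi^0=\phi^1$. There is a finite $K_c(q,r)$ with $\theta^1=0$ below it and $\theta^0>0$ above it.

We write $p_c$ and $v_c$ for the values at $K_c$. For $r'\ge r$, Eq. (3) gives $v_c(r)\le v_c(r')\le v_c(r)\,(q+r')^2/Q^2$. Thus $K_c$ is continuous and nondecreasing in $r$, starting from $\ln(1+\sqrt q)$ [13].

As in Ref. [7], the transition is of *first order* if it has a latent heat, that is, if $\phi^0\ne\phi^1$. A *tricritical point* is a boundary point $r_t$, in $[0,\infty)$, of the set of $r$ for which the transition is of first order. We put $Q_t=q+r_t$ and $p_t=p_c(q,r_t)$.

## III. METHOD

### A. Coloring of clusters

Following Chayes and Machta [14], we color each FK cluster black with probability $1/w(C)$, independently, and white otherwise. The joint weight is
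$$v^{|\omega|}\prod_{C\ \mathrm{white}}\big(w(C)-1\big).\tag{4}$$
For integer $q$, black is one Potts state, and white comprises the other states and the vacancies. Paths and connected sets of sites always refer to nearest neighbors.

We define a *disorder cluster* as a connected component of the white sites that lie in finite FK clusters.

Summing Eq. (4) over bonds, a coloring with black set $B$ and white set $W$ has weight $e^{K|E(B)|}Z'(W)$, where $Z'(W)$ is the sum of Eq. (4) over $\omega\subset E(W)$. Keeping a new site $i$ isolated shows that $Z'(W\cup\{i\})\ge(Q-1)Z'(W)$. So a site with $n$ black neighbors satisfies
$$P(i\text{ black}\mid\text{other colors})\le\frac{e^{Kn}}{e^{Kn}+Q-1}.\tag{5}$$

If bond measures converge to a limit with at most one infinite cluster, their colorings converge too. Indeed, fix a finite set $A$ and take $M$ large. With probability close to one, all sites of $A$ that are connected to $\partial\Lambda_M$ are connected to each other within $\Lambda_M$. On this event the law of the colors in $A$ depends only on the bonds in $\Lambda_M$.

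We use two known planar results.

**(NC)** A translation-invariant, positively associated bond process on $\mathbb Z^2$ cannot almost surely have both a unique infinite cluster and a unique infinite dual cluster [15].

**(DC)** Take a translation-invariant bond process on $\mathbb Z^2$ with only finite clusters, and select its clusters independently with probability $1/2$. Then the selected sites almost surely contain no infinite path. This is the divide-and-color corollary of Glazman, Harel and Zelesko [16]. By monotonicity it also holds for cluster-dependent probabilities at most $1/2$.

### B. Contour estimate

Let $\mathbb T$ be the torus of side $L\ge3$, with $N=L^2$ sites, and let $P_L$ be the colored measure on it. A set function $F$ is supermodular if $F(A)+F(A')\le F(A\cup A')+F(A\cap A')$. We start from a standard inequality of Shearer type [17].

**Lemma 1.** *If $F$ is supermodular and translation invariant on the subsets of $\mathbb T$, and $F(\emptyset)=0$, then $F(D)\le|D|F(\mathbb T)/N$.*

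*Proof.* The $N$ translates of $D$ cover each site $|D|$ times. Replace two non-nested members of this family by their union and intersection. This preserves the covering numbers and does not decrease the sum of $F$. It strictly increases the sum of squared sizes, so repetition ends in a chain. A chain covering every site $|D|$ times consists of $|D|$ copies of $\mathbb T$ and of empty sets. Hence $NF(D)\le|D|F(\mathbb T)$. ∎

Let $\partial_eD$ be the set of edges between $D$ and its complement.

**Proposition 2.** *For all $q\ge1$, $r\ge0$, $K>0$ and $D\subset\mathbb T$,*
$$P_L\big(\partial_eD\text{ carries no bond, and its ends in }D\text{ are black}\big)\le e^{-K|\partial_eD|/2}.\tag{6}$$

*Proof.* Let $Z^0(D)$ be the free partition function of $D$, let $Z=Z^0(\mathbb T)$, and put
$$Z^+(A)=\sum_\omega f(\omega,A),\qquad f(\omega,A)=v^{|\omega|}\prod_{C\cap A=\emptyset}w(C).$$
We have $f=v^{|\omega|}q^{k_1}(Q/q)^{k_2}$, where $k_1$ counts the clusters avoiding $A$ and $k_2$ the isolated sites outside $A$.

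Both counts are supermodular in $(\omega,A)$. The number $k_1+1$ counts the components after an extra vertex is joined to $A$, and a component count is supermodular in the edge set. The number $k_2$ is a sum of indicators that certain variables all vanish, and each such indicator is supermodular. Therefore
$$f(\omega,A)f(\omega',A')\le f(\omega\cup\omega',A\cup A')\,f(\omega\cap\omega',A\cap A').$$
By the four functions theorem [18], this inequality survives summation of each factor over its bond argument. So $\ln Z^+$ is supermodular.

The same argument applies to
$$Q^{N-|D|}Z^0(D)=\sum_\omega\mathbf 1_{\omega\subset E(D)}f(\omega,\emptyset),$$
because $E(D)\cup E(D')\subset E(D\cup D')$ and $E(D)\cap E(D')=E(D\cap D')$. So $\ln Z^0$ is supermodular as well.

Note that $Z^+(\mathbb T)=e^{2KN}$ and $Z^+(\emptyset)=Z$. Lemma 1, applied to $\ln Z^0(D)$ and to $\ln Z^+(\mathbb T\setminus D)-2KN$, gives
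$$Z^0(D)\le Z^{|D|/N},\qquad Z^+(\mathbb T\setminus D)\le e^{2K(N-|D|)}Z^{|D|/N}.\tag{7}$$

Let $D_*$ be the set of ends in $D$ of the edges of $\partial_eD$. The probability in Eq. (6) equals $YZ^0(\mathbb T\setminus D)/Z$, where
$$Y=\sum_{\omega\subset E(D)}v^{|\omega|}\prod_{C\subset D\setminus D_*}w(C).$$
Every edge outside $E(D)$ has both ends in $A=(\mathbb T\setminus D)\cup D_*$, so $Z^+(A)=e^{K(2N-|E(D)|)}Y$. Since $w\ge1$, we also have $Z^+(A)\le Z^+(\mathbb T\setminus D)$. With $|E(D)|=2|D|-|\partial_eD|/2$, the second bound of Eq. (7) yields
$$Y\le e^{-K|\partial_eD|/2}Z^{|D|/N}.$$
The first bound, applied to $\mathbb T\setminus D$, now cancels the powers of $Z$. ∎

An edge with ends of different colors carries no bond. Equation (6) therefore bounds the probability of any boundary that is black on one side and white on the other.

### C. Weak boundary fields for $q=2$

For $q=2$ write $\sigma_i=\pm1$ for spins and $\sigma_i=0$ for vacancies. The edge weight is $I(\sigma,\sigma')=e^K$ if $\sigma=\sigma'\ne0$, and $1$ otherwise. For finite $V$ consider
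$$Z_V(h)=\sum_\sigma\prod_{ij\in E(V)}I(\sigma_i,\sigma_j)\prod_{i\in V}r_i^{1-\sigma_i^2}e^{h_i\sigma_i}.\tag{8}$$
Lee-Yang theorems for the Blume-Capel and Blume-Emery-Griffiths models are given in Ref. [19]. We derive the version needed here directly. Let $u=(e^K/2)^{1/2}$, and let $d_i$ be the number of neighbors of $i$ in $V$.

**Lemma 3.** *If $0\le r_i\le2u^{d_i}$ for all $i$, then $Z_V(h)\ne0$ whenever all $\operatorname{Re}h_i>0$.*

*Proof.* Call a polynomial stable if it has no zero with all variables in the open unit disc. For $|\alpha|\le1$ the polynomial $1+\alpha\zeta+\bar\alpha\eta+\zeta\eta$ is stable, because
$$|1+\alpha\zeta|^2-|\bar\alpha+\zeta|^2=(1-|\alpha|^2)(1-|\zeta|^2)\ge0.$$
Attach to each edge the polynomial
$$\sum_{\sigma,\sigma'}I(\sigma,\sigma')(2u)^{2-\sigma^2-\sigma'^2}\zeta^{1-\sigma}\eta^{1-\sigma'}=(1+2u\zeta+\zeta^2)(1+2u\eta+\eta^2)+v(1+\zeta^2\eta^2).$$
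With $\alpha=e^{-K/2+\mathrm i\pi/4}$ it factors as
$$e^K(1+\alpha\zeta+\bar\alpha\eta+\zeta\eta)(1+\bar\alpha\zeta+\alpha\eta+\zeta\eta),$$
so it is stable. Replace $\zeta$ by $(\zeta'+\zeta'')/2$ and $\zeta^2$ by $\zeta'\zeta''$, and likewise for $\eta$. This preserves stability by the Grace-Walsh-Szegő theorem [20]. Attach to each site the stable polynomial $1+\gamma_i(\zeta'+\zeta'')+\zeta'\zeta''$, with $\gamma_i=r_i/(2u^{d_i})$.

Multiply all these polynomials, using separate variables in each. At every site merge the copies of $\zeta'$, and those of $\zeta''$, by Asano contractions [20],
$$a_0+a_1s+a_2t+a_3st\ \longmapsto\ a_0+a_3s.$$
A contraction preserves stability, since setting $s=t$ shows that $a_0\ne0$ and $|a_3|\le|a_0|$.

Finally set $\zeta_i'=\zeta_i''=e^{-h_i}$. A vacancy at $i$ receives the total weight $2\gamma_iu^{d_i}=r_i$, so the result is $Z_V(h)\prod_ie^{-h_i}$. ∎

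**Lemma 4.** *Under the same assumption, let $0\in V$, and let $m(h)$ be the mean of $\sigma_0$ with field $h$ on a set $\Gamma\subset V$ and no field elsewhere. Then $m(\varepsilon)\ge(\varepsilon/h)\,m(h)$ for $0<\varepsilon\le h$.*

*Proof.* Add a field $\delta>0$ everywhere and allow $\operatorname{Re}h>0$. Regard $\zeta=e^{-h_0}$ as a variable, with the other fields fixed. By Lemma 3, $\zeta Z_V$ is proportional to $(1+\alpha_1\zeta)(1+\alpha_2\zeta)$ with $|\alpha_k|\le1$. Hence
$$\langle\sigma_0\rangle=\frac12\sum_{k=1}^2\frac{1-\alpha_k\zeta}{1+\alpha_k\zeta}$$
has positive real part. Thus $\operatorname{Re}\langle\sigma_0\rangle$ is a positive harmonic function of $h$ in the right half-plane. By Harnack's inequality its values at real $h\ge\varepsilon$ and at $\varepsilon$ have ratio at most $h/\varepsilon$. Let $\delta\to0$. ∎

## IV. RESULTS

### A. The percolation criterion

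**Theorem 1.** *For $q\ge1$, $r\ge0$ and $K>0$ the following are equivalent:*

*(i) there is a latent heat at $K$;*

*(ii) $\theta^1>0$ and $\theta^0=0$;*

*(iii) an FK cluster percolates in $\phi^1$ and a disorder cluster percolates in $\phi^0$.*

*They can hold only at $K=K_c$.*

The proof extends an argument of Werner [21], used for the Blume-Capel model in Ref. [10].

*Proof.* If $\theta^1=0$, all three statements fail by fact 3.

Suppose $\theta^0>0$. By (NC), circuits of bonds surround every box under $\phi^0$. Fix an edge $e$ and condition $\phi^0_\Lambda$ on the outermost circuit around it. The law inside is wired, and the circuit exists with probability tending to one as $\Lambda$ grows. Hence $\phi^0(e)\ge\phi^1(e)$ for the bond densities, so $\phi^0=\phi^1$. Large circuits belong to the infinite FK cluster, so they also confine the disorder clusters. Again all three statements fail.

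In the remaining case (ii) holds, and so does (i). Suppose that (iii) fails, so that white sites do not percolate under $\phi^0$.

In a free box $\Lambda$, let $S$ be the set of sites joined to $\partial\Lambda$ by white paths. Let $V$ consist of the sites of $\Lambda\setminus\partial\Lambda$ that are neither in $S$ nor adjacent to it. Specifying $S$ constrains only colors outside $V$, and makes all outer neighbors of $V$ black. By Eq. (4), the bonds touching $V$ then have the law $\phi^1_V$. Therefore
$$\phi^0_\Lambda(e)\ge P\big(e\in E(V)\big)\,\phi^1(e).$$
The colorings converge as $\Lambda$ grows and white does not percolate, so $P(e\in E(V))\to1$. This gives $\phi^0=\phi^1$, a contradiction.

Finally, (ii) forces $K=K_c$ by fact 3. ∎

The proof also shows how far the original disorder clusters of Ref. [3], made of isolated sites, can be used. Circuits of bonds confine them too, so (iii) with these clusters still implies (i). For $q=1$ the converse holds as well, since every white site is isolated.

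In general the converse fails. For $q=5$, $r=0$ the transition at $v=\sqrt5$ is of first order [22]. By Eq. (3), each edge is empty with conditional probability at most $5/(5+\sqrt5)<0.691$. A shortest path of $n$ isolated sites touches $3n+1$ empty edges. Since $3\times0.691^3<1$, counting paths shows that isolated sites percolate in neither phase.

### B. The first-order region

Let $c_m$ be the number of $m$-step self-avoiding walks from the origin, and $\mu=\lim c_m^{1/m}$. It is known that $\mu<2.6792$ [23].

**Theorem 2.** *Let $q\ge1$ and $r\ge0$. If $p_c>1-\mu^{-2}$, the transition is of first order. Moreover, for all such $q$ and $r$,*
$$e^{2K_c}\ge Q-1.\tag{9}$$
*In particular, the transition is of first order if $p_c\ge0.8607$ or $Q\ge52.53$.*

*Proof.* The hypothesis means $K_c>2\ln\mu$. Fix $K_1$ strictly between these numbers and put $\lambda=e^{-K_1/2}$, so that $\lambda\mu<1$.

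Let $U$ be the set of pairs $(K,r')$ with $K\ge K_1$ at which $\phi^0=\phi^1$, and let $P$ be the corresponding colored measure. It is the limit of $P_L$. It also depends continuously on the point of $U$, since the bond measure lies between $\phi^0_\Lambda$ and $\phi^1_\Lambda$ for every box.

Call a self-avoiding dual polygon a *contour* if the edges it crosses have black ends on one side and white ends on the other. By Proposition 2, a given polygon of length $m$ is a contour with probability at most $2\lambda^m$.

*Step 1: one color percolates.* Suppose that no infinite monochromatic path meets $\Lambda_n$. Let $D_k$ be the set of sites reachable from the origin with at most $k$ changes of color. Then $D_0$ is finite, and each $\partial_eD_k$ has one color inside and the other outside.

Some finite $D_k$ reaches $\partial\Lambda_n$. This is clear if all $D_k$ are finite. Otherwise the last finite one is adjacent to an infinite monochromatic component, which lies outside $\Lambda_n$.

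The outer boundary of this $D_k$ is a contour of length at least $n$ around the origin. So the supposed event has probability at most $2\sum_{m\ge n}mc_{m-1}\lambda^m$.

*Step 2: only one color percolates.* Let $\mathcal B_n$ and $\mathcal W_n$ be the events that a black, respectively white, path joins $\Lambda_n$ to $\partial\Lambda_{2n}$. Suppose both occur on a large torus. Remove the black component containing the first path, and let $D$ be the component of the remainder containing the second.

Both $D$ and its complement are connected, so $\partial_eD$ is a minimal cut. It is white on one side and black on the other, and it contains an edge of $\Lambda_n$.

Decompose its dual into edge-disjoint self-avoiding cycles. A subfamily whose homology classes sum to zero modulo $2$ is itself a cut, so no proper nonempty subfamily has this property. Any three elements of $\mathbb Z_2^2$ have a nonempty subfamily with zero sum. The cut is therefore either one contractible cycle, or at most three winding cycles, each of length at least $L$. A contractible cycle encloses one of the two paths, so its length is at least $n$. Hence
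$$P_L(\mathcal B_n\cap\mathcal W_n)\le2|E(\Lambda_n)|\sum_{m\ge n}c_{m-1}\lambda^m+2\sum_{k=1}^3\Big(L^2\sum_{m\ge L}c_{m-1}\lambda^m\Big)^k.$$
The last term vanishes as $L\to\infty$.

*Step 3: a jump is forced.* The events of Steps 1 and 2 each have $P$-probability at most $\epsilon_n$, where $\epsilon_n\to0$ uniformly on $U$. In particular, almost surely exactly one color percolates. Let $b(K,r')$ be the probability that it is black.

Outside those two events, $\mathcal B_n$ occurs exactly when black percolates. Therefore
$$|b-P(\mathcal B_n)|\le2\epsilon_n,\tag{10}$$
and $b$ is continuous on $U$.

Given the color of the infinite FK cluster, if there is one, the coloring is ergodic. So $b$ takes values in the finite set $\{0,1/q,1-1/q,1\}$, and it is constant on connected subsets of $U$.

Assume that $(K_c,r)\in U$. By Theorem 1 and the monotonicity of $K_c$, the set $U$ then contains the two half-lines
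$$\{(K,r):K\ge K_1\},\qquad\{(K_1,r'):r'\ge r\},$$
which meet at $(K_1,r)$. On the first, $b\ge1/q$ for $K>K_c$. On the second, Eq. (5) gives $P(\mathcal B_n)\to0$ as $r'\to\infty$, so $b\to0$ by Eq. (10). This contradiction shows that the transition is of first order.

*Step 4: proof of Eq. (9).* Let $e^{2K}\le Q-1$. The right side of Eq. (5) is then at most $e^{Kn}/(e^{Kn}+e^{2K})$. This is the conditional probability of a plus spin with $n$ plus neighbors in the zero-field Ising model with coupling $K/4$.

By Holley's inequality, the black sites of a free box are dominated by the plus spins of that model with minus boundary conditions. Plus spins do not percolate in the minus state on $\mathbb Z^2$ [24]. An FK path is black with probability $1/q$, so $\theta^0=0$ and $K\le K_c$.

The numerical statements follow from $1-\mu^{-2}<0.8607$ and $1+\mu^4<52.53$. ∎

### C. The region without latent heat

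**Theorem 3.** *There is no latent heat at any temperature in either of the following cases:*

*(a) $q\ge1$ and $q+r\le2$;*

*(b) $q=2$, $r<6$ and $r\le e^{2K_c}/2$.*

*Case (b) includes all $r\le3$.*

Comparing weak and full boundary fields through a Lee-Yang theorem is an idea taken from Ref. [10]. There the weak field is related to the free state by a renormalization of crossing probabilities. Here (DC) lets us find the weak field inside the free state itself.

*Proof.* By Theorem 1 it suffices to exclude $\theta^0=0<\theta^1$ at $K=K_c$. So assume that this holds.

In case (a) each cluster is white with probability at most $1/2$. By (DC) no disorder cluster percolates in $\phi^0$, contrary to Theorem 1.

In case (b) we may take $r>0$. Put $\hat r=\min(r,2)$. Since $r<6$, we can choose $\varepsilon\in(0,4K]$ so small that $y=e^{-\varepsilon}$ satisfies
$$\frac{1+\hat ry+y^2}{2+r}\ge\frac12.\tag{11}$$

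*Step 1: an exploration.* Sample spins and bonds jointly in a free box $\Lambda$. Given the bonds, each cluster of size greater than one has a fair sign, and an isolated site takes the values $+1,0,-1$ with weights $1,r,1$.

Independently leave each site unmarked with probability $1$, $y\hat r/r$ or $y^2$, according as $\sigma_i=+1$, $0$ or $-1$. Mark it otherwise. Grow a set $S$ from $\partial\Lambda$ by repeatedly adding any neighboring site that is marked or is joined to the set by a bond.

Let $V=\Lambda\setminus S$, and let $\Gamma$ be the set of sites of $V$ adjacent to $S$. Specifying $S$ imposes a condition inside $S$, forbids bonds between $S$ and $V$, and requires $\Gamma$ to be unmarked. Given $S$, the spins in $V$ therefore have the law of Eq. (8), with
$$(r_i,h_i)=(\hat r,\varepsilon)\ \text{on }\Gamma,\qquad(r_i,h_i)=(r,0)\ \text{on }V\setminus\Gamma.$$

*Step 2: the unexplored region is magnetized.* Since $K\ge\ln(1+\sqrt2)$, we have $u>1$. On $\Gamma$ this gives $\hat r\le2u^{d_i}$. Elsewhere $d_i=4$ and $r\le e^{2K}/2=2u^4$. If $0\in V$, Lemma 4 thus gives $m(\varepsilon)\ge\varepsilon\,m(4K)/(4K)$.

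Compare the field $4K$ with plus boundary conditions for the original model on $V$. At $i\in\Gamma$, the ratios of the single-site weights for $\sigma_i=+1,0,-1$ are
$$e^{Kd_i}\ \ge\ \hat r/r\ \ge\ e^{-4K},$$
where we used $\hat r/r>1/3$. These ratios increase with $\sigma_i$. The function $\ln I$ is supermodular, so the spins obey the FKG inequality. Hence $m(4K)$ is at least the magnetization with plus boundary conditions. The latter is the $\phi^1_V$-probability that the origin is connected to the complement of $V$, which is at least $\theta^1$.

By symmetry $\langle\sigma_0\rangle=0$ in the free box. Conditioning on $S$, we obtain
$$0\ge P(0\notin S)\,\frac{\varepsilon\theta^1}{4K}-P(0\in S).\tag{12}$$

*Step 3: the exploration misses the origin.* Given the bonds, clusters contain marks independently, each with probability at most $1/2$. For isolated sites this is Eq. (11). A larger cluster has no mark when its sign is plus.

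The set $S$ is a union of clusters that meet $\partial\Lambda$ or contain a mark, and each of its components meets $\partial\Lambda$. So $0\in S$ requires one of two events:

- an FK cluster joins $\Lambda_n$ to $\partial\Lambda$;
- a path through clusters containing marks joins the origin to $\partial\Lambda_n$.

Let $\Lambda$ grow and then let $n\to\infty$. The first probability vanishes because $\theta^0=0$, and the second by (DC). Equation (12) now gives $\theta^1=0$, a contradiction.

*Step 4: the range $r\le3$.* For $r\le2.9$ the hypothesis follows from $e^{2K_c}\ge3+2\sqrt2$. For $2.9\le r\le3$ we show that $e^{2K_c}\ge6$.

Take $v=\sqrt6-1$ in a free box. Set the vacancy weight to zero on odd sites, which increases the bond measure. Compare the result with the critical pure model, whose bond weight is $\sqrt2$, and put $\kappa=v/\sqrt2=1.0249\ldots$.

Fix all bonds except those at one even site. A choice of $k$ bonds there has weight ratio $\kappa^k$ between the two models if $k\ge1$, and $1+r/2\ge2.45$ if $k=0$. In the pure model, $k=0$ has conditional probability at least $2/[1+(1+\sqrt2)^4]>0.057$. The mean ratio therefore exceeds
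$$\kappa+0.057\,(2.45-\kappa)>1.106>\kappa^4.$$
So every nonempty choice is less likely than in the pure model. Coupling the heat-bath updates of these blocks shows that our free measure is dominated by the critical pure one. The latter does not percolate [8], so $K_c\ge\ln\sqrt6$. ∎

### D. Tricritical parameters

Theorems 2 and 3, with the continuity of $K_c$ in $r$, give the following.

**Corollary.** *For every $1\le q\le2$ there is a tricritical point at nonzero dilution. All such points satisfy $Q_t\ge2$ if $q<2$, and $Q_t\ge5$ if $q=2$. For every $q\ge1$, any tricritical point satisfies*
$$Q_t\le1+\mu^4<52.53,\qquad p_t\le1-\mu^{-2}<0.8607.$$

TABLE I. Proved bounds and the best known values, computed from the parameters of Ref. [4] as quoted in Ref. [3]. For $q=1$ the model is the Ising lattice gas, and its values are known exactly.

| $q$ | $Q_t$, proved | $Q_t$, best known | $p_t$, proved | $p_t$, best known |
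|---|---|---|---|---|
| 1 | $[2,\,52.53)$ | 34.97 | $<0.8607$ | 0.8284 |
| 2 | $[5,\,52.53)$ | 31.14 | $<0.8607$ | 0.8202 |
| 3 | $<52.53$ | 26.39 | $<0.8607$ | 0.8079 |

The bound on $p_t$ exceeds the best known values by $3.9\%$, $4.9\%$ and $6.5\%$, respectively.

## V. CONCLUSION

We have proved that simultaneous percolation of order and disorder characterizes the first-order part of the transition line for every $q\ge1$, once the disorder cluster is suitably defined. A contour estimate uniform in $q$ and $r$ gives an explicit first-order region. Together with the absence of latent heat at weak dilution, it establishes a tricritical point for $1\le q\le2$. In the language of invisible states, the two-state model has no latent heat with one, two or three such states, and has one with 51 or more.

Our intervals are much wider than the numerical error bars, and we have not shown that the tricritical point is unique. Theorem 3 gives continuity of the energy but does not address continuity of the order parameter. For $2<q\le4$ we have no positive lower bound on $r_t$. The results concern equilibrium states and do not prove convergence of the invaded cluster dynamics.

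Lemma 1 and Proposition 2 do not use planarity. They hold on the $d$-dimensional torus, with $d$ edges per site in place of two, and so offer a starting point for explicit bounds in higher dimensions.
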